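\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}

\title{Universal Graphs with a Forbidden Subgraph\\ Whose Blocks Are Large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
For a finite connected graph $C$, the {\em universality problem} asks whether some countable $C$-free graph contains all countable $C$-free graphs. We solve this problem for every $C$ whose blocks have at least five vertices: a universal graph exists if and only if $C$ is complete, or consists of a $K_5$ and a larger clique sharing one vertex. This proves the Pathlike Conjecture of Cherlin and Shelah for these graphs. We also prove a monotonicity theorem, by which the same restriction applies to the large blocks of an arbitrary $C$. The Pathlike Conjecture remains open in the presence of smaller blocks.
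\end{abstract}

\section{Introduction}\label{sec:intro}

Universality problems ask whether a class of countable graphs has a member containing all the others. Rado \cite{Rado} found such a member in the class of all countable graphs, and Henson \cite{Henson} found one among the $K_n$-free graphs. For a finite connected graph $C$, a countable $C$-free graph\footnote{A graph is {\em $C$-free} if it has no subgraph, induced or not, isomorphic to $C$.} is {\em weakly universal} if it contains every countable $C$-free graph as a subgraph. It is {\em strongly universal} if it contains each of them as an induced subgraph. We call $C$ {\em admissible} if a weakly universal $C$-free graph exists. Determining the admissible graphs is the first problem posed in \cite{CSblock}; see also \cite{CSS}.

The answer is known for three basic classes. F\"uredi and Komj\'ath \cite{FK} showed that a 2-connected graph is admissible only if it is complete. Cherlin and Shelah \cite{CStree} showed that the only admissible trees are the paths and the paths with one extra edge attached. Cherlin and Tallgren \cite{CT}, extending an example of Komj\'ath \cite{Komjath}, settled the {\em bouquets} $B(m,n)$, which consist of a $K_m$ and a $K_n$ sharing one vertex.

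For general $C$, Cherlin and Shelah \cite{CSblock} proposed two conjectures. The {\em Solidity Conjecture} states that all blocks of an admissible graph are complete. The {\em Pathlike Conjecture} states that an admissible graph is obtained from a block path (a graph whose tree of blocks is a path) by attaching at most one path to each vertex. They proved the first conjecture for block paths. Our main result is the classification, and with it the Pathlike Conjecture, for graphs with no small blocks. Their tree of blocks may be arbitrary.

\begin{theorem}\label{thm:main}
Let $C$ be a finite connected graph in which every block has at least five vertices. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a weakly universal $C$-free graph.
\item There is a strongly universal $C$-free graph.
\item $C$ is complete, or $C = B(5,n)$ for some $n \geq 6$.
\end{enumerate}
\end{theorem}

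Cherlin, Shelah and Shi \cite{CSS} conjectured that the existence of a universal graph is inherited by induced subgraphs of $C$. This is false, because $B(5,6)$ is admissible and $B(5,5)$ is not. It is true for the removal of the smallest leaf blocks \cite{CStree}. We show that one can also remove all small blocks, wherever they are located. For $k \geq 3$, a {\em $k$-component} of $C$ is a maximal connected union of blocks which have at least $k$ vertices each. Thus the 3-components are the non-trivial 2-edge-connected components.

\begin{theorem}\label{thm:monotone}
Let $C$ be a finite connected graph, let $k \geq 3$, and let $K$ be a $k$-component of $C$. If there is a weakly (strongly) universal $C$-free graph, then there is a weakly (strongly) universal $K$-free graph.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $C$ be any admissible graph. Then:
\begin{enumerate}[(a)]
\item No vertex of $C$ lies in three blocks of order at least $4$.
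\item A block of order at least $5$ meets at most one other block of order at least $5$. If two such blocks meet, then one has order $5$ and the other has order at least $6$.
\end{enumerate}
\end{corollary}

We do not prove the Pathlike Conjecture in full. Our results show that the tree of blocks of an admissible graph can branch only at or next to a block of order at most $4$. The Solidity Conjecture is needed as a step, and we prove it in Section \ref{subsec:solid}. An unpublished manuscript of Cherlin and Shelah \cite{CSpath} studies bridgeless block paths, including those with two consecutive blocks of order at least $5$. It therefore overlaps with Proposition \ref{prop:path} below, which we prove directly.

As in \cite{FK,CSS,CT}, we rule out a universal graph by finding a $C$-free graph with an infinite sequence of vertices, each of which determines the next up to a bounded number of choices. Such a graph must contain many overlapping near-copies of $C$. The main task is to show that their parts do not combine into an actual copy. We do this in two ways. In the first, all near-copies share the same vertices, except for at most three in each block. Counting the shared vertices then shows that a copy of $C$ must use them as intended, and what remains is a check on a few edges and triangles. In the second, we attach private copies of parts of $C$ and count cuts. This counting argument is adapted from Gishboliner and Honest \cite{GH}, who used it for the $H$-free edge-deletion problem.

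\paragraph{Paper organization:} Section \ref{sec:prelim} collects known results and proves a criterion for non-admissibility. Section \ref{sec:construction} describes the construction with shared vertices, and Section \ref{sec:block graphs} applies it to graphs with complete blocks. Section \ref{sec:general} treats non-complete blocks and proves Theorem \ref{thm:monotone}. Theorem \ref{thm:main} and Corollary \ref{cor:main} are derived in Section \ref{sec:main}.

\paragraph{Notation:} All graphs are simple and countable, and $C$ is always finite and connected. We write $|G|$ for the order of $G$ and $\omega(G)$ for its clique number. Bridges count as blocks. A {\em leaf} is a block with exactly one cut vertex, and a {\em block graph} is a connected graph whose blocks are complete. So a graph is a block path exactly when it is connected, every vertex lies in at most two blocks, and every block has at most two cut vertices. Copies and embeddings need not be induced. We often identify a clique with its vertex set.

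\section{Preliminaries}\label{sec:prelim}

We use three known results. The first is the classification of bouquets.

\begin{theorem}[\cite{CT}]\label{thm:bouquet}
Let $5 \leq m \leq n$. If $m = 5$ and $n \geq 6$, then there is a strongly universal $B(m,n)$-free graph. Otherwise $B(m,n)$ is not admissible.
\end{theorem}

Suppose that $C$ has at least two blocks and that all its leaves are complete. The {\em pruning} of $C$ is obtained by deleting the non-cut vertices of all leaves of minimum order. The following is a special case of \cite[Proposition 2.3]{CStree}.

\begin{lemma}\label{lem:pruning}
If $C$ is admissible, then its pruning is admissible or is a single vertex.
\end{lemma}

The third result is the hypergraph construction of F\"uredi and Komj\'ath \cite{FK}, in the form given in \cite[Section 1]{CSblock}.

\begin{lemma}\label{lem:hypergraph}
For all $k,g \geq 2$, there are an integer $M$ and a $k$-uniform hypergraph on $\{0,1,2,\dots\}$ of girth greater than $g$, with edges $E_0,E_1,\dots$, such that $\max E_i = M+i$ for all $i$.
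\end{lemma}

We now give our criterion for non-admissibility. A {\em split} of $C$ is a pair $(S,N)$ of connected subgraphs which have union $C$ and share exactly one vertex, called the {\em root}. A copy of $S$ or $N$ is {\em rooted at $v$} if $v$ plays the role of the root.

\begin{definition}[chain]\label{def:chain}
A {\em chain} for $C$ is a $C$-free graph $T$ with distinct vertices $x_0,x_1,\dots$ such that:
\begin{enumerate}
\item $x_i$ and $x_j$ are non-adjacent whenever $|i-j| \geq 3$.
\item For every $i \geq 0$, there are a split $(S,N)$ of $C$ and copies of $S$ and $N$ in $T$, both rooted at $x_i$, whose common vertices are exactly $x_i$ and $x_{i+1}$.
\end{enumerate}
\end{definition}

In the language of \cite{CSS}, Item 2 makes $x_{i+1}$ algebraic over $x_i$. We need this in a quantitative form.

\begin{lemma}\label{lem:chain}
Suppose that every edge of $C$ lies in a triangle. If $C$ has a chain, then $C$ is not admissible.
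\end{lemma}

\begin{proof}
Put $k := |C|$, let $T$ be a chain, and let $U$ be a countable $C$-free graph. We will construct a $C$-free graph which does not embed in $U$.

Fix $v \in V(U)$. For a split $(S,N)$, let $\mathcal{N}$ be the family of sets $V(N') \setminus \{v\}$, where $N'$ ranges over the copies of $N$ in $U$ rooted at $v$. This family has at most $k^k$ inclusion-minimal transversals of size at most $k$. Indeed, each of them can be produced by choosing, at most $k$ times, a vertex from the first member of $\mathcal{N}$ not yet met. Let $X(v)$ be the union of these transversals over all splits. Then $|X(v)| \leq \beta$ for some $\beta \geq 1$ depending only on $C$.

We claim that every embedding $\varphi : T \to U$ satisfies
\begin{equation}\label{eq:next}
\varphi(x_{i+1}) \in X(\varphi(x_i)) \qquad \text{for all } i \geq 0.
\end{equation}
Put $v := \varphi(x_i)$, and let $S',N'$ be the images of the two copies in Definition \ref{def:chain}. As $U$ is $C$-free, the set $V(S') \setminus \{v\}$ is a transversal of $\mathcal{N}$. It contains a minimal transversal, which must meet $V(N') \setminus \{v\}$ and can only do so in $\varphi(x_{i+1})$. This proves \eqref{eq:next}.

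Let $T^*$ be the disjoint union of $k$ copies of $T$, and write $x_i^a$ for the vertex $x_i$ in the $a$-th copy. Fix $u \in V(U)^k$ and a large integer $w$, and put $V_a := \{x_{3j}^a : w < j \leq 2w\}$ for $a \in [k]$. Consider the embeddings $\varphi : T^* \to U$ with $\varphi(x_0^a) = u_a$ for all $a$. Each of them defines a $k$-partite graph $F$ with parts $V_1,\dots,V_k$, in which vertices from different parts are adjacent if their images are. By \eqref{eq:next}, at most $\beta^{6kw}$ graphs $F$ arise. Each $F$ is $K_k$-free, since $U$ is $C$-free. So each of the $w^k$ ways of choosing one vertex from every part includes a non-edge of $F$. It follows that $F$ has at least $w^2$ non-edges between different parts.

Choose a constant $c$ with $\beta^{6k}e^{-c/8} < 1$, and select each pair of vertices from different parts independently with probability $c/w$. By the Chernoff bound and the union bound, with probability tending to $1$ as $w \to \infty$, every $F$ has at least $cw/2$ selected non-edges. The expected number of triangles formed by selected pairs is at most $(kc)^3$. Hence, for large $w$, there is an outcome in which the former event holds and there are fewer than $cw/2$ triangles. Deleting one pair from each triangle gives a triangle-free $k$-partite graph $R_u$ which is contained in none of the graphs $F$.

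There are countably many tuples $u$, so we can choose their values of $w$ so that the graphs $R_u$ are vertex-disjoint. Add the edges of all $R_u$ to $T^*$. No new edge lies in a triangle. Indeed, a triangle meeting three copies of $T$ would lie in some $R_u$, and a triangle meeting exactly two copies would contradict Item 1 of Definition \ref{def:chain}. Every edge of $C$ lies in a triangle, so the new graph is $C$-free. It has no embedding $\varphi$ in $U$, by the choice of $R_u$ for $u = (\varphi(x_0^1),\dots,\varphi(x_0^k))$.
\end{proof}

\section{The main construction}\label{sec:construction}

The following construction keeps a single copy of most of $C$, and lets the remaining vertices move in an infinite graph $\Gamma$. A version with one shared vertex appears in the local pruning method of \cite{CSblock}.

\begin{construction}[$T(C,A,\Gamma)$]\label{con:main}
Let $C$ be a block graph, and let $A \subseteq V(C)$ induce a connected subgraph. Call the vertices outside $A$ {\em hubs}, and call a block {\em open} if it meets $A$. Let $\Gamma$ be a graph, and suppose that for each open block $D$ we are given a set $\Gamma_D \subseteq V(\Gamma)$ with
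$$
\omega(\Gamma[\Gamma_D]) = |D \cap A|.
$$
Put $\Gamma_D := \emptyset$ for the other blocks. The graph $T = T(C,A,\Gamma)$ is obtained from the disjoint union of $C - A$ and $\Gamma$ by joining, for every block $D$, all hubs of $D$ to all vertices of $\Gamma_D$.
\end{construction}

\begin{fact}\label{fact:embed}
Let $N$ be a union of blocks of $C$. Suppose that an injection $V(N) \cap A \to V(\Gamma)$ maps $D \cap A$ to a clique in $\Gamma_D$ for each block $D$ of $N$. Extending it by the identity on hubs gives an embedding of $N$ in $T$.
\end{fact}

This fact is immediate, and will supply the copies required for a chain. The next lemma restricts the copies of $C$ itself.

\begin{lemma}\label{lem:rigid}
Suppose that every block of $C$ has at least $\omega(\Gamma)+2$ vertices, and let $C'$ be a copy of $C$ in $T(C,A,\Gamma)$. Then the blocks of $C'$ can be listed as
$$
D' = (D \setminus A) \cup Q_D,
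$$
where $D$ ranges over the blocks of $C$ and $Q_D$ is a clique of order $|D \cap A|$ in $\Gamma_D$. In particular, every hub lies in the same number of blocks in $C'$ as in $C$.
\end{lemma}

\begin{proof}
Consider a clique $Y$ of $T$ which contains two hubs $h,h'$. All hubs of $Y$ lie in one block $D$ of $C$. We claim that $Y \subseteq (D \setminus A) \cup \Gamma_D$. If not, then some vertex of $\Gamma$ outside $\Gamma_D$ is adjacent to both $h$ and $h'$. So there are open blocks $D_1,D_2 \neq D$ with $h \in D_1$ and $h' \in D_2$. But $h$ separates $D_1 \setminus \{h\}$ from $D_2$ in $C$, whereas $A$ is connected, avoids $h$, and meets both sets. This proves the claim.

We say that $Y$ {\em belongs to} $D$. We have $|Y| \leq |D|$, and equality holds only if $Y$ consists of all hubs of $D$ and a clique of order $|D \cap A|$ in $\Gamma_D$. In that case we say that $Y$ {\em fills} $D$.

Every block of $C'$ has at least two hubs, by the assumption on $\omega(\Gamma)$, and hence belongs to some block of $C$. Two blocks of $C'$ share at most one vertex. So if one of them fills $D$, then no other belongs to $D$.

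We now show by downward induction on $n$ that the blocks of $C'$ of order $n$ fill the blocks of $C$ of order $n$ bijectively. A block of $C'$ of order $n$ belongs to a block $D$ with $|D| \geq n$. The blocks of order greater than $n$ are already filled, so $|D| = n$ and $D$ is filled. This map is injective. It is also surjective, since $C$ and $C'$ have equally many blocks of order $n$.
\end{proof}

\section{Block graphs $C$}\label{sec:block graphs}

In this section we prove the implication (i)$\Rightarrow$(iii) of Theorem \ref{thm:main} for block graphs. We first exclude branching at a vertex, then branching at a block, and finally block paths with three or more blocks.

\subsection{Branching at a vertex}

\begin{proposition}\label{prop:vertex}
Let $C$ be an admissible block graph whose blocks have order at least $4$. Then every vertex lies in at most two blocks.
\end{proposition}

\begin{proof}
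Take a counterexample $C$ of minimum order, and a vertex $z$ lying in at least three blocks. Blocks which are not leaves survive pruning. So by Lemma \ref{lem:pruning} and minimality, every vertex lies in at most two blocks which are not leaves.

Choose two blocks at $z$, including all those which are not leaves. Extend them in both directions to a path of blocks $D_1,\dots,D_\ell$ from a leaf to a leaf, continuing at each cut vertex into a non-leaf whenever one is available. Let $v_j$ be the common vertex of $D_j$ and $D_{j+1}$, and let $v_0 \in D_1$ and $v_\ell \in D_\ell$ be non-cut vertices. Say $z = v_t$. All other blocks containing one of $v_1,\dots,v_{\ell-1}$ are leaves. Call them $L_1,\dots,L_q$, where $z \in L_1$. Choose a non-cut vertex $p_a \in L_a$ for each $a$, and put
$$
A := \{v_0,\dots,v_\ell,p_1,\dots,p_q\}.
$$
This set is connected, and each open block meets it in two vertices.

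Let $\Gamma$ consist of a path $P = (x_i)_{i \in \mathbb{Z}}$ with $q$ pendant vertices attached to each $x_i$. Put $\Gamma_D := V(P)$ for $D \in \{D_1,\dots,D_\ell,L_1\}$, and $\Gamma_D := V(\Gamma)$ for $D \in \{L_2,\dots,L_q\}$. Let $T := T(C,A,\Gamma)$.

Suppose that $T$ contains a copy $C'$ of $C$. As $\omega(\Gamma) = 2$, Lemma \ref{lem:rigid} applies. Define the {\em excess} of a vertex lying in $d$ blocks to be $\max\{d-2,0\}$. Each hub has the same excess in $C$ and in $C'$, and the vertices of $A$ have total excess $q$ in $C$. On the other hand, the sets $Q_D$ for open $D$ are distinct edges of $\Gamma$, and at most $q-1$ of them lie outside $P$. Every vertex is in at most two edges of $P$, and a pendant vertex is in only one edge of $\Gamma$. So the vertices of $\Gamma$ have total excess at most $q-1$ in $C'$. This contradicts $C' \cong C$, so $T$ is $C$-free.

Split $C$ at $z$ into $S := L_1$ and the union $N$ of the other blocks. Fix $i \geq 0$. Embed $N$ by sending $v_j$ to $x_{i+j-t}$, and sending $p_2,\dots,p_q$ to distinct pendant vertices at the images of the cut vertices of $L_2,\dots,L_q$. Embed $S$ by sending $z$ to $x_i$ and $p_1$ to $x_{i+1}$. By Fact \ref{fact:embed}, this gives copies rooted at $x_i$, and they share exactly $x_i$ and $x_{i+1}$. Hence $T$ is a chain, contradicting Lemma \ref{lem:chain}.
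\end{proof}

\subsection{Branching at a block}

\begin{proposition}\label{prop:block}
Let $C$ be an admissible block graph whose blocks have order at least $5$. Then $C$ is a block path.
\end{proposition}

\begin{proof}
Take a counterexample $C$ of minimum order. By Proposition \ref{prop:vertex}, every vertex lies in at most two blocks, so some block $B$ has at least three cut vertices. By Lemma \ref{lem:pruning} and minimality, the pruning of $C$ is a block path. Hence some cut vertex $y$ of $B$ lies in a leaf $L$.

Using two other cut vertices of $B$, choose a path of blocks $D_1,\dots,D_\ell$ from a leaf to a leaf with $B = D_t$. Define $v_0,\dots,v_\ell$ as in the previous proof, so that $v_{t-1},v_t,y$ are distinct. Let $p,p'$ be two non-cut vertices of $L$, and put
$$
A := \{v_0,\dots,v_\ell,y,p,p'\}.
$$
This set is connected. It meets each of $B$ and $L$ in three vertices, and each $D_j$ with $j \neq t$ in two vertices. No other block is open.

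Let $\Gamma$ consist of a path $P = (x_i)_{i \in \mathbb{Z}}$ and new vertices $y_i,z_i$ for $i \in \mathbb{Z}$. Join $y_i$ to $x_{i-1},x_i,x_{i+1}$, and join $z_i$ to $y_i,x_{i+1}$. Then $\omega(\Gamma) = 3$, and the triangles of $\Gamma$ are
\begin{equation}\label{eq:triangles}
\{y_i,x_{i-1},x_i\}, \qquad \{y_i,x_i,x_{i+1}\}, \qquad \{y_i,x_{i+1},z_i\} \qquad (i \in \mathbb{Z}).
\end{equation}
Put $\Gamma_{D_j} := V(P)$ for $j \neq t$, put $\Gamma_B := V(P) \cup \{y_i : i \in \mathbb{Z}\}$, and put $\Gamma_L := V(\Gamma)$. Let $T := T(C,A,\Gamma)$.

Suppose that $T$ contains a copy $C'$ of $C$, and apply Lemma \ref{lem:rigid}. We claim that every $Q_D$ contains at most two cut vertices of $C'$. Otherwise, all three vertices of $Q_B$ or of $Q_L$ are cut vertices. One of them is some $y_i$, which can lie only in $Q_B$ and $Q_L$. Thus $Q_B \cap Q_L = \{y_i\}$. By \eqref{eq:triangles}, and since $z_i \notin \Gamma_B$, this forces
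$$
Q_B = \{y_i,x_{i-1},x_i\}, \qquad Q_L = \{y_i,x_{i+1},z_i\}.
$$
The vertex $z_i$ lies in only one block of $C'$, so it is $Q_B$ that consists of cut vertices. Hence $x_i \in Q_{D_j}$ for some $j \neq t$. The set $Q_{D_j}$ is an edge of $P$ not contained in $Q_B$, so it equals $\{x_i,x_{i+1}\}$. Now the three edges of the triangle $y_ix_ix_{i+1}$ lie in three different blocks of $C'$, which is impossible. This proves the claim.

Define the {\em excess} of a block with $d$ cut vertices to be $\max\{d-2,0\}$. Let $h(D)$ be the number of hubs of $D$ which are cut vertices; this number is the same in $C$ and in $C'$. If $D$ is not open, then $D$ and $D'$ have the same excess. If $D$ is open, then $D'$ has excess at most $h(D)$, by the claim. In $C$, however, $B$ has excess $h(B)+1$, and every other open block $D$ has excess exactly $h(D)$. (For the leaves $D_1,D_\ell,L$, both numbers are zero.) So $C'$ has smaller total excess than $C$, a contradiction. Thus $T$ is $C$-free.

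Split $C$ at $v_t$ into the part $S$ containing $D_{t+1}$ and the part $N$ containing $B$. Fix $i \geq 0$. In both parts send $v_j$ to $x_{i+j-t}$, and in $N$ send $y,p,p'$ to $y_i,x_{i+1},z_i$, respectively. By Fact \ref{fact:embed}, this gives copies of $S$ and $N$ rooted at $x_i$, and they share exactly $x_i$ and $x_{i+1}$. Hence $T$ is a chain, contradicting Lemma \ref{lem:chain}.
\end{proof}

\subsection{Block paths}

\begin{proposition}\label{prop:path}
Let $C$ be an admissible block path whose blocks are complete and have order at least $5$. Then $C$ has at most two blocks.
\end{proposition}

\begin{proof}
Take a counterexample of minimum order, with consecutive blocks $D_1,\dots,D_\ell$ of orders $n_1,\dots,n_\ell$. Let $v_j$ be the common vertex of $D_j$ and $D_{j+1}$. By Lemma \ref{lem:pruning} and minimality, the pruning of $C$ has at most two blocks. So either $\ell = 3$, or $\ell = 4$, $n_1 = n_4$ and $B(n_2,n_3)$ is admissible. In the latter case $n_2 \neq n_3$ by Theorem \ref{thm:bouquet}, so one of $n_2,n_3$ occurs only once among the orders. Up to reversing the path, we are therefore in one of the following two cases. In each we find a chain, contradicting Lemma \ref{lem:chain}.

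\paragraph{Case 1:} For some $1 < t < \ell$, the block $D_t$ is the only block of order $n_t$.

Let $A$ consist of $v_{t-1}$, $v_t$, two non-cut vertices of $D_{t-1}$, and two non-cut vertices of $D_{t+1}$. Let $\Gamma$ consist of a path $P = (x_i)_{i \in \mathbb{Z}}$ and, for each $i$, a new vertex $y_i$ adjacent to $x_i$ and $x_{i+1}$. Write $\Delta_i := \{x_i,x_{i+1},y_i\}$, and put
$$
\Gamma_{D_t} := V(P), \qquad \Gamma_{D_{t-1}} := \bigcup_{i \text{ even}} \Delta_i, \qquad \Gamma_{D_{t+1}} := \bigcup_{i \text{ odd}} \Delta_i.
$$
Let $T := T(C,A,\Gamma)$, and suppose that $T$ contains a copy $C'$ of $C$. By Lemma \ref{lem:rigid}, $Q_{D_t} = \{x_i,x_{i+1}\}$ for some $i$. The block $D_t'$ is the only block of $C'$ of order $n_t$, so it has two cut vertices. Its hubs are not cut vertices, so these are $x_i$ and $x_{i+1}$. Hence the triangles $Q_{D_{t-1}}$ and $Q_{D_{t+1}}$ are $\Delta_{i-1}$ and $\Delta_{i+1}$, in some order. This is impossible, since $i-1$ and $i+1$ have the same parity. Thus $T$ is $C$-free.

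For even $i$, split $C$ at $v_{t-1}$. Embed the part containing $D_{t-1}$ by sending $D_{t-1} \cap A$ to $\Delta_i$, with $v_{t-1} \mapsto x_i$. Embed the other part by sending $v_{t-1}$ to $x_i$ and $D_{t+1} \cap A$ to $\Delta_{i+1}$, with $v_t \mapsto x_{i+1}$. The two copies share exactly $x_i$ and $x_{i+1}$. For odd $i$, do the same with the path of blocks reversed. So $T$ is a chain.

\paragraph{Case 2:} $\ell = 3$ and $(n_1,n_2,n_3) = (b,b,c)$ for some $b,c \geq 5$.

Here we use overlapping cliques, as is done for bouquets in \cite{CT}. Take vertices $x_i,y_i$ for $i \in \mathbb{Z}$. For each $i$, form a clique $Y_i$ of order $b$ from
$$
x_i,\ y_i,\ x_{i+1},\ x_{i+2},\ y_{i+2}
$$
and $b-5$ new vertices. For each $i \equiv 0,1 \pmod 4$, attach to $y_i$ a copy of $K_c$ whose other vertices are new. Call the resulting graph $T$. Each $Y_i$ contains exactly one attachment vertex. Also,
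\begin{equation}\label{eq:overlap}
Y_i \cap Y_{i+1} = \{x_{i+1},x_{i+2}\}, \qquad Y_i \cap Y_{i+2} = \{x_{i+2},y_{i+2}\},
\end{equation}
and $Y_i \cap Y_j = \emptyset$ for $|i-j| \geq 3$.

Every clique of order at least $5$ lies in some $Y_i$ or in an attached clique. This is clear if it contains a new vertex. Otherwise its vertices have indices in some set $\{i,i+1,i+2\}$. The vertex $y_{i+1}$ is adjacent to neither $y_i$ nor $y_{i+2}$, so the clique avoids $y_{i+1}$ and lies in $Y_i$.

Suppose that $T$ contains a copy of $C$, with blocks $D_1',D_2',D_3'$. First assume that $D_2'$ lies in some $Y_i$, and hence equals $Y_i$. By \eqref{eq:overlap}, a clique of order at least $b$ which meets $Y_i$ in exactly one vertex cannot lie in any $Y_j$. So $D_1'$ lies in an attached clique. This gives $c \geq b$, and therefore $D_3'$ lies in an attached clique too. Then $Y_i$ contains two attachment vertices, a contradiction.

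Now assume that $D_2'$ lies in an attached clique $H$, so that $c \geq b$. As $|H| = c$, the block $D_3'$ is not contained in $H$. It therefore meets $D_2'$ in the attachment vertex of $H$ and lies in some $Y_j$, which gives $c = b$. The block $D_1'$ meets $D_2'$ in another vertex of $H$, and hence lies in $H$. This is impossible, since $|H| = b$. Thus $T$ is $C$-free.

Finally, split $C$ at $v_1$. For each $i \geq 0$, the clique $Y_{i-1}$ is a copy of $D_1$ rooted at $x_i$. The clique $Y_i$, together with the clique attached to it, is a copy of $D_2 \cup D_3$ rooted at $x_i$. By \eqref{eq:overlap}, these copies share exactly $x_i$ and $x_{i+1}$. So $T$ is a chain.
\end{proof}

\section{General $C$}\label{sec:general}

\subsection{Non-complete blocks}\label{subsec:solid}

\begin{proposition}\label{prop:solid}
Every admissible graph is a block graph.
\end{proposition}

The key step is the next lemma. Its proof is the argument of Gishboliner and Honest \cite[Section 5.2]{GH}, who apply it to a particular host graph when the forbidden graph has minimum degree at least $2$.

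\begin{lemma}\label{lem:one copy}
Let $B$ be a 2-connected leaf of $C$ with cut vertex $z$, and put $N := C - (V(B) \setminus \{z\})$. Let $G$ be a $B$-free graph. Form $G^N$ by attaching to each vertex $v$ of $G$ one new copy of $N$, in which $v$ plays the role of $z$. Then $G^N$ is $C$-free.
\end{lemma}

\begin{proof}
Suppose that $f : C \to G^N$ is an embedding, and let $\pi$ be the natural map from the attached copies to $N$. Since $B$ is 2-connected and $G$ is $B$-free, every copy of $B$ in $G^N$ lies in an attached copy of $N$. So we can define copies of $B$ in $C$ by $B_0 := B$ and $B_{i+1} := \pi(f(B_i))$. Let $\mathcal{Z}$ be the finite set of these copies. For $i \geq 1$ we have $B_i \subseteq N$, so $B_i \neq B_0$.

Call an attached copy of $N$ {\em used} if it contains some $f(B_i)$. At least two copies are used, since otherwise $\pi \circ f$ would be an injection from $\mathcal{Z}$ to $\mathcal{Z} \setminus \{B_0\}$.

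Let $W$ be the set of vertices $w$ of $C$ such that $B_i - w$ and $B_j - w$ lie in different components of $C - w$ for some $i,j$. Note that $z \in W$. Each $w \in W$ lies in $N$, and separates $B_0 - w$ from $B_i - w$ for some $i \geq 1$. Let $w'$ be the vertex playing the role of $w$ in the attached copy containing $f(B_{i-1})$. Then $w'$ separates $f(B_{i-1}) - w'$ from all other attached copies, one of which contains some $f(B_j)$. As $C$ is connected, it follows that $w' \in f(W)$.

For the same reason, $f(W)$ contains the vertex playing the role of $z$ in every used copy. Thus $\pi$ maps $f(W)$ onto a set containing $W$, and sends at least two of its vertices to $z$. This gives $|f(W)| > |W|$, a contradiction.
\end{proof}

The rest of the proof follows the hypergraph method of \cite{FK,CSblock}, with a counting argument in place of exact uniqueness.

\begin{proof}[Proof of Proposition \ref{prop:solid}]
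Suppose that $C$ is admissible and has a non-complete block. As long as $C$ has at least two blocks and all its leaves are complete, we can prune $C$ without losing that block. So by Lemma \ref{lem:pruning}, we may assume that a non-complete block $B$ is a leaf or is all of $C$. Let $z$ be its cut vertex, or any vertex if $B = C$. Define $N$ and $G^N$ as in Lemma \ref{lem:one copy}, whose conclusion is trivial when $B = C$. Put $n := |B|$, fix an edge $e$ of $B$, and choose $r$ with $2^r > n|C|$.

Apply Lemma \ref{lem:hypergraph} with $k = n-1+2r$ and $g = n$. Partition each $E_i$ into the vertex $M+i$, a set $A_i$ of size $n-2$, and $r$ pairs. Let $\varepsilon$ assign $0$ or $1$ to each pair, and define $G_\varepsilon$ as follows. Make each $A_i \cup \{M+i\}$ a clique. On each pair with value $1$, place an edge. On each pair with value $0$, place a copy of $B - e$ in which the pair plays the role of the ends of $e$ and all other vertices are new.

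By the girth condition, a cycle of length at most $n$ lies in just one of these cliques or copies of $B - e$. Any two edges of $B$ lie on a common cycle, and neither $K_{n-1}$ nor $B-e$ contains $B$. So $G_\varepsilon$ is $B$-free, and $G_\varepsilon^N$ is $C$-free. Let $U$ be a weakly universal $C$-free graph, and choose embeddings $\varphi_\varepsilon : G_\varepsilon^N \to U$. A pair has value $1$ if and only if its two images are adjacent in $U$. Indeed, an edge on a pair with value $0$ would complete a copy of $B$ with a copy of $N$ attached at $z$.

Let $A$ be a clique of order $n-2$ in $U$. Call a vertex $x \notin A$ a {\em candidate} for $A$ if it is adjacent to all of $A$, and each $v \in A \cup \{x\}$ plays the role of $z$ in a copy of $N$ which meets $A \cup \{x\}$ only in $v$. We claim that $A$ has at most $n|C|$ candidates. Otherwise, fix a candidate $x$ and the corresponding $n-1$ copies of $N$, and take a candidate $x'$ outside all of these copies. Since $B$ is not complete, it embeds in $A \cup \{x,x'\}$ with a non-adjacent pair sent to $\{x,x'\}$, and we can arrange that $z$ is not sent to $x'$. Adding the copy of $N$ at the image of $z$ gives a copy of $C$, a contradiction.

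The vertex $\varphi_\varepsilon(M+i)$ is a candidate for $\varphi_\varepsilon(A_i)$. So once the images of $0,\dots,M-1$ are fixed, there are at most $(n|C|)^t$ possibilities for the images of $M,\dots,M+t-1$. These images determine the values of $\varepsilon$ on the $rt$ pairs in $E_0,\dots,E_{t-1}$. As $2^r > n|C|$, the assignments $\varepsilon$ with the given images of $0,\dots,M-1$ form a null set in the uniform product measure. There are only countably many choices for these images, so the set of all assignments is null, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:monotone}}

By Proposition \ref{prop:solid}, we may assume that $C$ is a block graph. Call a block {\em small} if it has fewer than $k$ vertices. Each component of $C - V(K)$ has exactly one neighbor in $K$. Together they induce a {\em branch}, whose {\em root} is that neighbor. The root lies in exactly one block of the branch, which we call its {\em first block}. First blocks are small, by the maximality of $K$.

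For a graph $G$, form $G^+$ by attaching to each vertex of $G$ infinitely many new copies of every branch, each by its root.

\begin{lemma}\label{lem:many copies}
If $G$ is $K$-free, then $G^+$ is $C$-free.
\end{lemma}

\begin{proof}
A clique of order at least $k$ in $G^+$ either lies in $G$, or lies in an attached copy and avoids its root. Since $K$ is a connected union of such cliques and $G$ is $K$-free, every copy of $K$ in $G^+$ lies in one attached copy and avoids its root.

Suppose that $f : C \to G^+$ is an embedding, and let $\pi$ map each attached copy to the corresponding branch. Define copies of $K$ in $C$ by $K_0 := K$ and $K_{i+1} := \pi(f(K_i))$, and let $\mathcal{Z}$ be the finite set of these copies. For $i \geq 1$, the copy $K_i$ is disjoint from $K_0$. Call an attached copy {\em used} if it contains some $f(K_i)$. Some branch has two used copies, since otherwise $\pi \circ f$ would be an injection from $\mathcal{Z}$ to $\mathcal{Z} \setminus \{K_0\}$.

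No $K_i$ has an edge in a small block. Say that a small block $D$ {\em separates} $K_i$ and $K_j$ if they lie in different components of $C - E(D)$. Let $\mathcal{D}$ be the set of small blocks which separate two members of $\mathcal{Z}$.

Consider the pairs $(P,D)$ such that, for some $i$, the attached copy $P$ contains $f(K_i)$ and the small block $D$ separates $K_0$ and $K_{i+1}$. Every $D \in \mathcal{D}$ occurs in such a pair. The first block of a branch with two used copies belongs to $\mathcal{D}$ and occurs in two pairs. So there are more than $|\mathcal{D}|$ pairs.

For such a pair, let $D_P$ be the copy of $D$ in $P$. Distinct pairs give distinct blocks $D_P$ of $G^+$. Take $j$ such that $f(K_j)$ lies in an attached copy other than $P$. Every path from $f(K_i)$ to $f(K_j)$ uses an edge of $D_P$. Hence a shortest path from $K_i$ to $K_j$ in $C$ has an edge whose image lies in $D_P$. Let $D'$ be the block of $C$ containing this edge. Then $f(D') \subseteq D_P$, so $D'$ is small. A shortest path uses at most one edge from each clique, so $D'$ separates $K_i$ and $K_j$. Thus every pair gives a member of $\mathcal{D}$, and distinct pairs give distinct members. This is a contradiction.
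\end{proof}

The remaining step is the same as in the pruning argument of \cite{CStree}.

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Let $U$ be a weakly (strongly) universal $C$-free graph. Let $U'$ be the subgraph of $U$ induced by the vertices $v$ such that every branch has infinitely many copies rooted at $v$ which are pairwise disjoint apart from $v$. A copy of $K$ in $U'$ could be extended to a copy of $C$ in $U$, one branch at a time. So $U'$ is $K$-free.

Let $G$ be a countable $K$-free graph. By Lemma \ref{lem:many copies}, $G^+$ embeds in $U$ as a subgraph (as an induced subgraph). This embedding maps $G$ into $U'$, as required.
\end{proof}

\section{Putting it all together}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (iii)$\Rightarrow$(ii) follows from \cite{Henson} and Theorem \ref{thm:bouquet}, and (ii)$\Rightarrow$(i) is trivial. Assume (i). By Proposition \ref{prop:solid}, $C$ is a block graph. By Proposition \ref{prop:block} it is a block path, and by Proposition \ref{prop:path} it has at most two blocks. If it has one block, then it is complete. If it has two, then Theorem \ref{thm:bouquet} gives $C = B(5,n)$ with $n \geq 6$.
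\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Proposition \ref{prop:solid} and Theorem \ref{thm:monotone}, every $k$-component of $C$ is an admissible block graph. Part (a) follows by applying Proposition \ref{prop:vertex} to the 4-components. Part (b) follows by applying Theorem \ref{thm:main} to the 5-components.
\end{proof}

The bound of five enters through Lemma \ref{lem:rigid}. The graph $\Gamma$ used for branching at a block contains triangles, and a single hub joined to a triangle forms a $K_4$. So a block of order at most $4$ can be placed at a hub already used by another block, and the counting argument fails. Small blocks also allow more admissible graphs, such as $B(3,n)$ and $B(4,n)$ for all $n$ \cite{CT}. Settling the Pathlike Conjecture for graphs with small blocks will require other constructions.

\begin{thebibliography}{99}

\bibitem{CStree}
G.~Cherlin and S.~Shelah, Universal graphs with a forbidden subtree, {\em J. Combin. Theory Ser. B} 97 (2007), 293--333.

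\bibitem{CSpath}
G.~Cherlin and S.~Shelah, Universal graphs with a forbidden block path, manuscript, version 2, 2014.

\bibitem{CSblock}
G.~Cherlin and S.~Shelah, Universal graphs with a forbidden subgraph: block path solidity, {\em Combinatorica} 36 (2016), 249--264.

\bibitem{CSS}
G.~Cherlin, S.~Shelah and N.~Shi, Universal graphs with forbidden subgraphs and algebraic closure, {\em Adv. in Appl. Math.} 22 (1999), 454--491.

\bibitem{CT}
G.~Cherlin and L.~Tallgren, Universal graphs with a forbidden near-path or 2-bouquet, {\em J. Graph Theory} 56 (2007), 41--63.

\bibitem{FK}
Z.~F\"uredi and P.~Komj\'ath, On the existence of countable universal graphs, {\em J. Graph Theory} 25 (1997), 53--58.

\bibitem{GH}
L.~Gishboliner and E.~Honest, NP-hardness of the $H$-free edge-deletion problem, arXiv:2609.09715, 2026.

\bibitem{Henson}
C.~W.~Henson, A family of countable homogeneous graphs, {\em Pacific J. Math.} 38 (1971), 69--83.

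\bibitem{Komjath}
P.~Komj\'ath, Some remarks on universal graphs, {\em Discrete Math.} 199 (1999), 259--265.

\bibitem{Rado}
R.~Rado, Universal graphs and universal functions, {\em Acta Arith.} 9 (1964), 331--340.

\end{thebibliography}

\end{document}
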